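\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\circ}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Cha}{char}

\title{Traces of homotopy colimits, and categories of type FP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Homotopy colimits of shape $I$ are shown to preserve dualizability in all $R$-linear closed monoidal triangulated derivators if and only if the constant $R$-module on $I$ is of type FP. In that case the trace of a homotopy colimit is a linear combination of local traces. The coefficients are unique, and are given by a Hattori--Stallings rank. For finite categories, with no condition on their endomorphisms, the coefficients are computed and the primes which have to be inverted are identified. This extends and sharpens the formula of Gallauer and of Ponto and Shulman for finite EI-categories.
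\end{abstract}
\maketitle

\section{Introduction}

\subsection{The linearity of traces.}
Let $\D$ be a closed symmetric monoidal triangulated derivator, with unit $\one$ and ring of scalars $R_\D=\mathrm{End}(\one)$. Let $I$ be a small category, $A\in\D(I)$ a diagram with dualizable fibers, and $f$ an endomorphism of $A$. One would like the homotopy colimit $p_{I!}A$ to be dualizable, and its trace to satisfy
\begin{equation}\label{eq:formula}
\tr(p_{I!}f)=\sum_{[h:\,i\to i]}\lambda_{h}\,\tr(h^*\circ f_i).
\end{equation}
Here $h$ runs through the endomorphisms of $I$ up to conjugacy. The scalars $\lambda_h$ should be almost all zero and independent of $A$ and $f$. For pushouts this is the additivity of traces, due to May \cite{May} and, in derivators, to Groth, Ponto and Shulman \cite{GPS}.

Gallauer \cite{Ga} proved \eqref{eq:formula} under three hypotheses. The category $I$ is finite; it is an EI-category, that is, its endomorphisms are invertible; and the product $\Cha(I)$ of the primes dividing the orders of its automorphism groups is invertible in $R_\D$.

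Ponto and Shulman \cite{PS} independently treated finite EI-categories in rational derivators. They deduce their formula from a general theorem, which applies whenever the constant weight is absolute and has a coefficient decomposition. They verify this for homotopy finite categories, for finite EI-categories, and for categories receiving a homotopy final functor from one of these. They also observe that groups of type FP give absolute colimits in chain complexes, and that their list is not exhaustive. Carmeli, Cnossen, Ramzi and Yanovski \cite{CCRY} treat diagrams indexed by spaces, under a similar hypothesis of adjointability. These works leave open for which categories $I$ there is a formula.

\subsection{The general case.}
We answer this question for all small categories and all commutative rings $R$. Say that $I$ is \emph{of type $\FP_R$} if the constant functor from $I$ to $R$-modules has a finite resolution by finitely generated projectives. Our main result, Theorem~\ref{thm:main}, is the following.

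\begin{quote}\itshape
Homotopy colimits of shape $I$ preserve dualizability in every $\D$ with $R_\D=R$ if and only if $I$ is of type $\FP_R$. In that case \eqref{eq:formula} holds for exactly one family $(\lambda_h)$, namely the Hattori--Stallings rank of the constant functor.
\end{quote}

No model for $\D$ is assumed, and $R$ need only act on the homotopy categories. The uniqueness holds within monoidal derivators, whereas the uniqueness theorem of \cite{PS} concerns formulas valid in bicategories as well.

The algebraic notions involved are classical. For representations of groups, \eqref{eq:formula} belongs to the theory of Hattori, Stallings and Bass \cite{Ba}, \cite[IX]{Br}. Categories of type $\FP_R$ were studied by Fiore, L\"uck and Sauer \cite{FLS}, who computed Euler characteristics of homotopy colimits of categories.

\subsection{Finite categories.}
For an arbitrary finite category the condition $\FP_R$ says that one integer $\kappa(I)\geq0$ is invertible in $R$. Gallauer's theorem thus holds for all finite categories, with $\kappa(I)$ in place of $\Cha(I)$, and this hypothesis is optimal. We compute the coefficients by M\"obius inversion from certain Lefschetz numbers (Theorem~\ref{thm:coeff}).

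Even for EI-categories this is an improvement. There a prime $\ell$ divides $\kappa(I)$ if and only if, for some automorphism $h$ of order $\ell$, the category of arrows $u$ with $hu=u$ is not $\F_\ell$-acyclic (Theorem~\ref{thm:EI}).

One may also ask for a converse in a single derivator. We prove it for spectra and for ``algebraic'' derivators, which include all $\Q$-linear ones defined on $\mathbf{Cat}$. In these, for finite $I$, the trace formula holds as soon as homotopy colimits preserve dualizability (Theorem~\ref{thm:fixed}). We show by examples that this fails for general $\D$, and that it is not enough for one particular homotopy colimit to be dualizable. We do not classify the shapes admitting a formula in a given non-algebraic derivator.

\subsection{Outline of the paper.}
Section~\ref{sec:conv} lists what we use about derivators and modules. In section~\ref{sec:weights} we show that the trace of a weighted colimit is additive in the weight. In section~\ref{sec:real} we lift projective resolutions to distinguished triangles of weights. The main result is proved in section~\ref{sec:main}. Finite categories are the subject of sections~\ref{sec:finite} and~\ref{sec:EI}, and the converse in a single derivator that of section~\ref{sec:fixed}. A lemma on infinite sums is deferred to appendix~\ref{sec:app}.

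\section{Conventions and preliminaries}\label{sec:conv}

\subsection{}
A \emph{derivator} is a closed symmetric monoidal triangulated derivator $\D$ of some type $\mathbf{Dia}$, in the sense of \cite[\S2]{Ga}. The terminal category is $\star$, and $p_I:I\to\star$ is the projection.

An object $A\in\D(I)$ has a contravariant underlying diagram: an arrow $h:i\to j$ induces $h^*:A_j\to A_i$. For $W\in\D(I^\op)$ we write $h_*:W_i\to W_j$. The categories $\D(I)$ are triangulated and $R_\D$-linear, and so are the functors $u^*$ and $u_!$.

The twisted arrow category $\tw(I)$ has the arrows of $I$ as objects. It comes with an opfibration $q:\tw(I)\to I^\op\times I$, $(i\to j)\mapsto(i,j)$, whose second component we call $t$. We use the following facts from \cite[\S2, \S6, Appendix~B]{Ga}.
\begin{enumerate}
\item[(a)] A morphism in $\D(I)$ is invertible if its fibers are.
\item[(b)] For a pullback square $uw=xv$ in $\mathbf{Dia}$, the transformation $v_!w^*\to x^*u_!$ is invertible if $u$ is a fibration or $x$ is an opfibration.
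\item[(c)] The external product satisfies $(u\times v)_!(A\boxtimes B)\cong u_!A\boxtimes v_!B$.
\item[(d)] The functor $t^*$ is fully faithful.
\item[(e)] For $B\in\D(J)$, the unit of $p_{J!}\dashv p_J^*$ gives morphisms $B_j\to p_{J!}B$ compatible with the arrows of $J$. If $j$ is initial, this morphism is invertible.
\item[(f)] Let $\ulcorner$ be the category $(0,1)\to(1,1)\leftarrow(1,0)$, let $Y\in\D(\ulcorner)$ be fiberwise dualizable, and let $g:Y\boxtimes S\to Y\boxtimes T$ with $S,T\in\D(\star)$. Then $p_{\ulcorner!}Y$ is dualizable, and
\[
\tr(p_{\ulcorner!}g)=\tr(g_{(0,1)})+\tr(g_{(1,0)})-\tr(g_{(1,1)}).
\]
\end{enumerate}
The last fact is the only case of Gallauer's theorem that we need.

\subsection{}\label{par:twist}
Throughout, $f$ may be a twisted endomorphism $A\boxtimes S\to A\boxtimes T$ with $S,T\in\D(\star)$. Its traces are then morphisms $S\to T$. The trace is $R_\D$-linear and cyclic.

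The functors $u^*$, $u_!$ and $W\boxtimes-$ commute with $-\boxtimes S$ up to canonical isomorphism, so any composite of them can be applied to $f$. The units and counits of $u_!\dashv u^*$ are compatible with these isomorphisms. Hence so are the transformations in (b), (c) and (e), and they intertwine the twisted endomorphisms induced by $f$.

Let $C(I)$ be the set of endomorphisms of $I$ modulo the equivalence relation generated by $uv\sim vu$. By cyclicity, the \emph{local trace} $\tr(h^*\circ f_i)$ depends only on the class $[h]\in C(I)$.

\subsection{}
Let $R$ be a commutative ring. An \emph{$RI$-module} is a covariant functor from $I$ to $R$-modules. (The opposite variance is used in \cite{FLS}.) Put $P_i=RI(i,-)$, so that $\Hom(P_j,P_i)=RI(i,j)$.

A finitely generated projective module $M$ is the image of an idempotent matrix $(e_{ab})$ acting on a finite sum $\bigoplus_aP_{i_a}$. Its \emph{Hattori--Stallings rank} is
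\[
\rk M=\sum_a[e_{aa}]\in R[C(I)],
\]
where $R[C(I)]$ is the free $R$-module on $C(I)$. The rank is additive and independent of the choices \cite[IX.2]{Br}.

\begin{dfi}
The category $I$ is \emph{of type $\FP_R$} if the constant module $R$ has a finite resolution $M_\bullet$ by finitely generated projectives. In this case we set
\[
\lambda(I,R)=\sum_n(-1)^n\rk M_n=\sum_{[h]\in C(I)}\lambda_h[h].
\]
\end{dfi}

By Schanuel's lemma this does not depend on the resolution. A projective resolution of $R$ splits over $R$ at each object. Hence both the property $\FP_R$ and the element $\lambda(I,R)$ pass along any ring homomorphism $R\to R'$.

For a contravariant functor $V$ from $I$ to $R$-modules we put $H_n(I;V)=\Tor_n^{RI}(V,R)$. This is the homology of the bar complex with terms $\bigoplus_{i_0\to\dots\to i_n}V(i_n)$, which represents $p_{I!}V$ in the derivator of chain complexes. If $V=RX$ for a presheaf of sets $X$, it is the homology of the category of elements of $X$.

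\section{Weighted colimits}\label{sec:weights}

Fix a derivator $\D$, a category $I$ in its domain, a fiberwise dualizable $A\in\D(I)$, and $f:A\boxtimes S\to A\boxtimes T$. For a \emph{weight} $W\in\D(I^\op)$ put
\[
W\odot A=p_{\tw(I)!}\,q^*(W\boxtimes A).
\]
This is $R_\D$-linear in $W$. It carries a twisted endomorphism $W\odot f$, natural in $W$.

Applying (e) to the object $1_i$ of $\tw(I)$ gives $c_i:W_i\otimes A_i\to W\odot A$. For $h:i\to j$, the arrows $1_i\to h\leftarrow 1_j$ of $\tw(I)$ show that
\begin{equation}\label{eq:dinat}
c_j(h_*\otimes1)=c_i(1\otimes h^*):\ W_i\otimes A_j\to W\odot A.
\end{equation}
Let $F_i=i_!\one\in\D(I^\op)$, with unit $\eta_i:\one\to(F_i)_i$. Let $\hat h:F_j\to F_i$ be adjoint to $h_*\eta_i$.

\begin{lem}\label{lem:weights}\mbox{}
\begin{enumerate}
\item There is an isomorphism $\one\odot A\cong p_{I!}A$ identifying $\one\odot f$ with $p_{I!}f$.
\item The morphism $c_i(\eta_i\otimes1):A_i\to F_i\odot A$ is invertible. These isomorphisms identify $F_i\odot f$ with $f_i$, and $\hat h\odot A$ with $h^*$.
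\end{enumerate}
\end{lem}
\begin{proof}
By (d) we have $\one\odot A\cong p_{I!}t_!t^*A\cong p_{I!}A$.

The pullback of $q$ along $i\times1:I\to I^\op\times I$ is the target functor $w:i\backslash I\to I$. Let $v:i\backslash I\to\tw(I)$ be the inclusion. By (b) and (c), the morphism
\[
v_!w^*A\to q^*(i\times1)_!A\to q^*(F_i\boxtimes A)
\]
is invertible. It is adjoint to $w^*(\eta_i\boxtimes1)$. Applying $p_{\tw(I)!}$ gives $p_{i\backslash I!}w^*A\cong F_i\odot A$. Now $1_i$ is initial in $i\backslash I$, so (e) shows that $c_i(\eta_i\otimes1)$ is invertible.

The claims about $f$ follow from \ref{par:twist}. Finally, \eqref{eq:dinat} gives
\[
(\hat h\odot A)\,c_j(\eta_j\otimes1)=c_j(h_*\eta_i\otimes1)=c_i(\eta_i\otimes1)\,h^*.\qedhere
\]
\end{proof}

Call $W$ \emph{admissible} if $W\odot A$ is dualizable, and in that case put $\chi(W)=\tr(W\odot f)$. This depends only on the isomorphism class of $W$. Finite sums and retracts of admissible weights are admissible.

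\begin{lem}\label{lem:additive}
Let $K'\to F\to K\to\Sigma K'$ be a distinguished triangle in $\D(I^\op)$ with $K'$ and $F$ admissible. Then $K$ is admissible and $\chi(K)=\chi(F)-\chi(K')$.
\end{lem}
\begin{proof}
By the definition of the triangulation, there is $X\in\D(\ulcorner\times I^\op)$ with
\[
X_{(1,1)}\cong K',\quad X_{(0,1)}\cong F,\quad X_{(1,0)}\cong0,\quad (p_\ulcorner\times1)_!X\cong K.
\]
Put $Y=(1\times p_{\tw(I)})_!(1\times q)^*(X\boxtimes A)\in\D(\ulcorner)$, with the twisted endomorphism induced by $f$.

The projection $1\times p_{\tw(I)}$ is a fibration. So by (b) the fibers of $Y$ are $K'\odot A$, $F\odot A$ and $0$. Since $q$ is an opfibration, (b) and (c) give $p_{\ulcorner!}Y\cong K\odot A$. These identifications respect the twisted endomorphisms by \ref{par:twist}, and we conclude by (f).
\end{proof}

\section{Realization of resolutions}\label{sec:real}

Fix also a ring homomorphism $R\to R_\D$. In general there is no functor from complexes of $RI$-modules to $\D(I^\op)$. We therefore lift a resolution one syzygy at a time. For a weight $W$, let $\pi W$ be the $RI$-module $j\mapsto\Hom(\one,W_j)$.

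\begin{dfi}
A \emph{realization} of an $RI$-module $M$ is a weight $K$ together with a morphism $\theta:M\to\pi K$ such that the induced map
\[
\Hom(K_j,X)\to\Hom_R(M(j),\Hom(\one,X))
\]
is bijective for all objects $j$ of $I$ and all $X\in\D(\star)$.
\end{dfi}

The weight $\one$ realizes the constant module. By the pointwise formula for $i_!$, the fiber $(F_i)_j$ is a coproduct of copies of $\one$, with inclusions $h_*\eta_i$ for $h\in I(i,j)$. So $F_i$ realizes $P_i$.

More generally, a finite sum $L=\bigoplus_aP_{i_a}$ is realized by $F=\bigoplus_aF_{i_a}$; call the structure map $\theta_L$. By adjunction, $g\mapsto\pi(g)\theta_L$ is a bijection
\begin{equation}\label{eq:free}
\Hom(F,W)\cong\Hom(L,\pi W).
\end{equation}
In particular, a morphism out of $F$ vanishes if its fibers do. Moreover, an endomorphism $e$ of $L$ determines an endomorphism $\hat e$ of $F$ with $\pi(\hat e)\theta_L=\theta_Le$. Its matrix is obtained from that of $e$ by replacing each arrow $h$ with $\hat h$.

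\begin{lem}\label{lem:real}
Let $(K,\theta)$ realize a module $M$ whose values are projective $R$-modules. Let $\varepsilon:L\to M$ be surjective, with $L$ and $F$ as above. Let $b:F\to K$ correspond to $\theta\varepsilon$, and complete it to a distinguished triangle
\[
K'\xrightarrow{a}F\xrightarrow{b}K\to\Sigma K'.
\]
\begin{enumerate}
\item The weight $K'$ realizes $M'=\ker\varepsilon$, and the values of $M'$ are projective.
\item If $\varepsilon$ has a section $s$, and $e=s\varepsilon$, then $b$ has a section $\sigma$ with $\sigma b=\hat e$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each $\varepsilon_j$ has an $R$-linear section, so $M'(j)$ is projective. The section gives a retraction of $\Hom(K_j,X)\to\Hom(F_j,X)$, natural in $X$. By Yoneda's lemma, $b_j$ has a section. Thus the triangle splits in each fiber.

It follows that $\pi K'=\ker\pi(b)$, so $\theta_L$ restricts to a morphism $\theta':M'\to\pi K'$. We obtain a map from the exact sequence
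\[
0\to\Hom(K_j,X)\to\Hom(F_j,X)\to\Hom(K'_j,X)\to0
\]
to the exact sequence obtained by applying $\Hom_R(-,\Hom(\one,X))$ to the split sequence $M'(j)\to L(j)\to M(j)$. It is bijective on the first two terms, hence on the third.

(2) Since $\varepsilon e=\varepsilon$, we have $b\hat e=b$ by \eqref{eq:free}. So $1-\hat e=ar$ for some $r:F\to K'$. Since $e$ vanishes on $M'$ and $K'$ realizes $M'$, the fibers of $\hat ea$ vanish. Hence $a_jr_ja_j=a_j$ for all $j$. As $a_j$ is a monomorphism, $r_ja_j=1$.

By (a), $ra$ is invertible. So the triangle splits, and $b$ has a section $\sigma'$. Then $\sigma=\hat e\sigma'$ is a section too. The morphism $1-\sigma'b$ factors through $a$, so $\hat e-\sigma b=\hat e(1-\sigma'b)$ has vanishing fibers. Its source is $F$, so it is zero.
\end{proof}

Note that no idempotent of $\D(I^\op)$ has been assumed to split.

\section{The trace of the homotopy colimit}\label{sec:main}

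For the converse we need derivators in which a diagram satisfies no accidental relations. We obtain them from the free compact closed category of Kelly and Laplaza \cite{KL} by assigning values to the loops, as in Deligne's interpolation categories. See \cite{Ra} for the $\infty$-categorical version of the free construction, due to Barkan and Steinebrunner and to Ramzi.

\begin{pro}\label{pro:test}
Let $I$ be a small category and $\delta:C(I)\to R$ any function. There are a derivator $\D$ of type $\mathbf{Cat}$ with $R_\D=R$, and a fiberwise dualizable $A\in\D(I)$, with the following properties.
\begin{enumerate}
\item $\tr(h^*:A_i\to A_i)=\delta[h]$ for every endomorphism $h$ of $I$.
\item If $p_{I!}A$ is dualizable, then $I$ is of type $\FP_R$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $\iota:I^\op\to\mathcal F$ be the free compact closed category on $I^\op$. It is a small symmetric monoidal category in which every object is dualizable. By \cite{KL}, the monoid $\mathcal F(\one,\one)$ is the free commutative monoid on the elements $\tr(\iota h)$, indexed by $[h]\in C(I)$. Furthermore, the map
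\[
I^\op(i,j)\times\mathcal F(\one,\one)\to\mathcal F(\iota i,\iota j)
\]
is bijective.

The $R$-linearization of $\mathcal F$ is linear over the polynomial ring on $C(I)$. Let $\mathcal B$ be its base change along the homomorphism to $R$ given by $\delta$. Then $\mathcal B$ is an $R$-linear symmetric monoidal category with duals. We have $\mathcal B(\one,\one)=R$ and $\tr(\iota h)=\delta[h]$, and $\iota:RI^\op\to\mathcal B$ is fully faithful.

Consider chain complexes of contravariant $R$-linear functors on $\mathcal B$, with Day convolution and the projective model structure. This is a cofibrantly generated stable symmetric monoidal model category. Indeed, the Yoneda embedding $y$ is monoidal, so the unit is cofibrant and the pushout-product axiom reduces to that for complexes of $R$-modules. It therefore defines a derivator $\D$ in our sense (\cite{GPS}; see \cite[\S2]{Ga}), with $R_\D=R$. The diagram $A=y\iota$ is fiberwise dualizable and satisfies (1).

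Let $\iota_!$ be left Kan extension from $RI$-modules to functors on $\mathcal B$, so that $\iota_!P_i=A_i$. The unit $M\to\iota^*\iota_!M$ is invertible for projective $M$. Hence the derived functor of $\iota_!$ is fully faithful. It also preserves coproducts.

The object $p_{I!}A$ is represented by $\iota_!B_\bullet$, where $B_n=\bigoplus_{i_0\to\dots\to i_n}P_{i_n}$. The complex $B_\bullet(j)$ is the chain complex of the nerve of $I/j$, so $B_\bullet$ is a projective resolution of $R$.

Suppose that $p_{I!}A$ is dualizable. The unit $y(\one)$ is compact, so $p_{I!}A$ is compact. Hence $R$ is compact in the derived category of $RI$-modules. The compact objects there are the bounded complexes of finitely generated projectives \cite[5.3]{Ke}, and (2) follows.
\end{proof}

\begin{thm}\label{thm:main}
Let $I$ be a small category and $R$ a commutative ring. The following are equivalent.
\begin{enumerate}
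\item $I$ is of type $\FP_R$.
\item For every derivator $\D$ with $I$ in its domain and with a ring homomorphism $R\to R_\D$, the functor $p_{I!}$ takes fiberwise dualizable objects to dualizable ones.
\item The same holds for every derivator $\D$ of type $\mathbf{Cat}$ with $R_\D=R$.
\end{enumerate}
Assume these conditions, and write $\lambda(I,R)=\sum\lambda_h[h]$. Then for every $\D$ as in \textup{(2)}, every fiberwise dualizable $A\in\D(I)$, and every $f:A\boxtimes S\to A\boxtimes T$, we have
\[
\tr(p_{I!}f)=\sum_{[h:\,i\to i]\in C(I)}\lambda_h\,\tr(h^*\circ f_i).
\]
No other element of $R[C(I)]$ has this property, even if it is only required for $\D$ as in \textup{(3)} and $f=1_A$.
\end{thm}
\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Proposition~\ref{pro:test}.

Assume (1). By Schanuel's lemma there are exact sequences
\[
0\to M_{n+1}\to L_n\to M_n\to0\qquad(0\leq n\leq d)
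\]
in which $M_0=R$, each $L_n$ is a finite sum of modules $P_i$, and $M_d$ is projective. Thus
\[
\lambda(I,R)=\sum_{n<d}(-1)^n\rk L_n+(-1)^d\rk M_d.
\]
Starting from $K_0=\one$, Lemma~\ref{lem:real}(1) gives realizations $K_n$ of $M_n$ and distinguished triangles $K_{n+1}\to F^{(n)}\to K_n\to\Sigma K_{n+1}$. Here $F^{(n)}$ is the standard realization of $L_n$.

Define an $R$-linear map $\phi:R[C(I)]\to\Hom(S,T)$ by $\phi[h]=\tr(h^*\circ f_i)$. By Lemma~\ref{lem:weights}(2), each $F^{(n)}$ is admissible. For an endomorphism $e$ of $L_n$, the trace of a matrix being the sum of the traces of its diagonal entries, the same lemma gives
\begin{equation}\label{eq:diag}
\tr\bigl((\hat e\odot A)\circ(F^{(n)}\odot f)\bigr)=\phi\Bigl(\sum_a[e_{aa}]\Bigr).
\end{equation}
In particular $\chi(F^{(n)})=\phi(\rk L_n)$.

By Lemma~\ref{lem:real}(2), $K_d$ is a retract of $F^{(d)}$, hence admissible. The associated idempotent is $\hat e$, where $e$ is an idempotent of $L_d$ with image isomorphic to $M_d$. Cyclicity and \eqref{eq:diag} now give $\chi(K_d)=\phi(\rk M_d)$.

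By Lemma~\ref{lem:additive} and descending induction, every $K_n$ is admissible, and $\chi(K_n)=\phi(\rk L_n)-\chi(K_{n+1})$ for $n<d$. Hence $\chi(\one)=\phi(\lambda(I,R))$. By Lemma~\ref{lem:weights}(1), this proves (2) and the formula.

Finally, let $\sum\lambda'_h[h]$ be another element with the stated property. Applying both formulas to the diagrams of Proposition~\ref{pro:test} gives $\sum\lambda'_h\delta[h]=\sum\lambda_h\delta[h]$ for every function $\delta$. So $\lambda'_h=\lambda_h$ for all $h$.
\end{proof}

\section{Finite categories}\label{sec:finite}

In this section $I$ is a finite category. Its endomorphisms are arbitrary.

\begin{dfi}
If $I$ is not of type $\FP_\Q$, put $\kappa(I)=0$. Otherwise let $\kappa(I)$ be the product of the primes $\ell$ for which $I$ is not of type $\FP_{\F_\ell}$.
\end{dfi}

\begin{pro}\label{pro:kappa}
This product is finite. For any commutative ring $R$, the category $I$ is of type $\FP_R$ if and only if $\kappa(I)$ is invertible in $R$.
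\end{pro}
\begin{proof}
Choose exact sequences $0\to Z_{n+1}\to L_n\to Z_n\to0$ of $\Z I$-modules for $n\geq0$, with $Z_0=\Z$ and each $L_n$ a finite sum of representables. They remain exact after tensoring with $R$. So $I$ is of type $\FP_R$ if and only if $R\otimes Z_n$ is projective for some $n$, and then it is so for all larger $n$.

Let $\xi_n$ be the class of the $n$th sequence in the finitely generated group $E_n=\Ext^1(Z_n,Z_{n+1})$. For $R\subset\Q$, the module $R\otimes Z_n$ is projective if and only if $\xi_n$ vanishes in $R\otimes E_n$. If $Z_n/\ell$ is projective over $\F_\ell I$, then
\[
\Ext^1_{\Z I}(Z_n,Z_{n+1}/\ell)=\Ext^1_{\F_\ell I}(Z_n/\ell,Z_{n+1}/\ell)=0.
\]
In that case $E_n=\ell E_n$, so $E_n$ is finite of order prime to $\ell$. In particular, $\FP_{\F_\ell}$ for a single $\ell$ implies $\FP_\Q$.

Suppose that $I$ is of type $\FP_\Q$. Then some $\xi_n$ has finite order $m$, so $I$ is of type $\FP_{\Z[1/m]}$. Thus the product is finite. For large $n$, the order of $\xi_n$ involves only primes dividing $m$. By the previous paragraph it involves none of the finitely many among these which do not divide $\kappa(I)$. Hence $I$ is of type $\FP_{\Z[1/\kappa(I)]}$. This proves the ``if'' part, which is trivial when $\kappa(I)=0$.

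Conversely, suppose that $I$ is of type $\FP_R$ and that $\kappa(I)$ lies in a maximal ideal of $R$. Then $I$ is of type FP over the residue field. The same holds over its prime field, because splitting one of the sequences amounts to solving linear equations. But $\kappa(I)$ vanishes in that prime field, which contradicts its definition and the implication just proved.
\end{proof}

Replacing $I$ by a skeleton of its idempotent completion changes neither its modules, nor $C(I)$, nor ranks. So for the rest of this section we assume that $I$ is skeletal and that its idempotents split. If $i$ is a retract of $j\neq i$, then $\#I(i,i)<\#I(j,j)$.

Let $G_i$ be the automorphism group of $i$. The arrows with target $i$ which are not split epimorphisms form a subpresheaf $\partial_i$ of $I(-,i)$. We also view $\partial_i$ as a full subcategory of $I/i$. Put
\[
\Delta_i=\Z I(-,i)/\Z\partial_i.
\]
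The group $\Delta_i(j)$ has the split epimorphisms $j\to i$ as a basis, and $G_i$ permutes them freely. These are the Sch\"utzenberger representations of semigroup theory. The next proof follows the Clifford--Munn--Ponizovski\u{\i} description of the simple modules; see \cite[\S2]{St}.

For a field $\Bbbk$, call a contravariant functor $V$ to finite-dimensional $\Bbbk$-vector spaces \emph{bounded} if $H_n(I;V)=0$ for large $n$.

\begin{lem}\label{lem:crit}
Let $\Bbbk$ be a field of characteristic $\ell\geq0$. Let $Q_i$ be a Sylow $\ell$-subgroup of $G_i$, trivial if $\ell=0$. The following are equivalent.
\begin{enumerate}
\item $I$ is of type $\FP_\Bbbk$.
\item Every $V$ is bounded.
\item The coinvariants $(\Bbbk\Delta_i)_{Q_i}$ are bounded for every $i$.
\end{enumerate}
In particular, $\kappa(I)\neq0$ if and only if each category $\partial_i$ has finite-dimensional total rational homology.
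\end{lem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Tensoring a minimal projective resolution of $\Bbbk$ with the simple functors $V$ shows that (2) implies (1).

Assume (3). A finite-dimensional right $\Bbbk G_i$-module $U$ is a summand of the module induced from its restriction to $Q_i$. The latter has a filtration with quotients $\Bbbk[Q_i\backslash G_i]$. The functor $-\otimes_{G_i}\Delta_i$ is exact, so $U\otimes_{G_i}\Delta_i$ is bounded.

It suffices to prove that every simple $V$ is bounded. Choose $i$ with $V(i)\neq0$ and $\#I(i,i)$ minimal. We use descending induction on this number.

A nonidentity idempotent of $i$ splits through a smaller object, so it acts as zero on $V(i)$. Let $N$ be the ideal of noninvertible endomorphisms of $i$. A sufficiently long product of elements of $N$ has two equal initial segments $x=xz$ with $z\in N$. Then $x=xz^m$ for an idempotent power $z^m\neq1$, so the product acts as zero. Thus $N$ acts nilpotently on $V(i)$. Since $V(i)$ is a simple module over $\Bbbk I(i,i)$, the ideal $N$ acts as zero.

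Suppose that $u:j\to i$ does not act as zero on $V(i)$. By simplicity, there is $v:i\to j$ such that $uv$ does not act as zero. Then $uv$ is invertible and $u$ is a split epimorphism. We therefore obtain a surjection
\[
V(i)\otimes_{G_i}\Delta_i\to V,
\]
which is bijective at $i$. Its kernel is supported on objects having $i$ as a proper retract. So the composition factors of the kernel are bounded by induction, and hence $V$ is bounded.

The last assertion follows from the long exact sequence defined by $\Delta_i$, since $I/i$ is contractible.
\end{proof}

Suppose that $\kappa(I)\neq0$. For $h\in G_i$, let $\Lambda(h)$ be the Lefschetz number of $h$ on $H_*(\partial_i;\Q)$, and let $z(h)$ be the order of its centralizer in $G_i$. Choose representatives for the conjugacy classes of each $G_i$, and let $\mathcal E$ be the set of the resulting pairs $(i,h)$. An \emph{arrow} $(i,h)\to(j,g)$ is a split epimorphism $u:i\to j$ with $uh=gu$.

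\begin{thm}\label{thm:coeff}
Let $\D$ be a derivator with $I$ in its domain. Suppose that $\kappa(I)\neq0$ is invertible in $R_\D$. For fiberwise dualizable $A\in\D(I)$ and $f:A\boxtimes S\to A\boxtimes T$, the object $p_{I!}A$ is dualizable, and
\[
\tr(p_{I!}f)=\sum_{(j,g)\in\mathcal E}\lambda_{(j,g)}\tr(g^*\circ f_j).
\]
The coefficients lie in $\Z[1/\kappa(I)]$ and are given by
\begin{equation}\label{eq:coeff}
\lambda_{(j,g)}=\sum_{n\geq0}(-1)^n\sum\frac{1-\Lambda(h_0)}{z(h_0)\cdots z(h_n)},
\end{equation}
where the inner sum is over all chains of noninvertible arrows
\[
(i_0,h_0)\to\dots\to(i_n,h_n)=(j,g).
\]
Moreover, $\lambda_{(j,g)}=0$ unless every prime dividing the order of $g$ divides $\kappa(I)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{pro:kappa}, we have to compute $\lambda=\lambda(I,\Z[1/\kappa(I)])$.

We first show that $\lambda$ is supported on automorphisms, by the Frobenius argument of Zalesskii and Bass \cite{Ba}. For an $\F_\ell$-algebra $\Gamma$, the $\ell$th power induces an additive endomorphism of $\Gamma/[\Gamma,\Gamma]$. It sends the trace of a matrix $e$ to the trace of $e^\ell$, so it fixes the rank of every finitely generated projective module. For the category algebra $\F_\ell I$ the quotient is $\F_\ell[C(I)]$. Hence, for every prime $\ell\nmid\kappa(I)$, the reduction of $\lambda$ modulo $\ell$ is fixed by $[h]\mapsto[h^\ell]$.

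Choose $m\geq1$ such that $h^m$ is idempotent for every endomorphism $h$. For the infinitely many primes $\ell\equiv1\pmod m$ we have $h^\ell=h^{m+1}$. So $\lambda$ itself is fixed by $[h]\mapsto[h^{m+1}]$. Write $h^m=sr$ with $rs=1$. Then $[h^{m+1}]=[rhs]$ and $(rhs)^m=1$. Thus we may write $\lambda=\sum_{\mathcal E}\lambda_{(j,g)}[g]$ with coefficients in $\Z[1/\kappa(I)]$.

Now apply Theorem~\ref{thm:main} in rational chain complexes, to the diagram $\Q\Delta_i$ and the endomorphism $h^{-1}$. The long exact sequence shows that the trace on the homotopy colimit is $1-\Lambda(h^{-1})=1-\Lambda(h)$. The local trace at $(j,g)$ counts the split epimorphisms $u:j\to i$ with $h^{-1}ug=u$. Therefore
\[
1-\Lambda(h)=\sum_{(j,g)\in\mathcal E}\lambda_{(j,g)}\cdot\#\{\text{arrows }(j,g)\to(i,h)\}.
\]
The matrix of this system is $Z+N$. Here $Z$ is diagonal with entries $z(h)$, and $N$ counts the noninvertible arrows and is nilpotent. As in Leinster's M\"obius inversion \cite{Le}, the inverse is $\sum_n(-1)^nZ^{-1}(NZ^{-1})^n$. This gives \eqref{eq:coeff}.

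Finally, let $\ell\nmid\kappa(I)$ be prime. Tensor $\Delta_i$ with a finite projective resolution of $\Z_{(\ell)}$. The result is a bounded complex of finitely generated projective $\Z_{(\ell)}G_i$-modules. The character of such a module vanishes on elements of order divisible by $\ell$ \cite[Theorem~36]{Se}. So $1-\Lambda(h)=0$ for these elements. In a chain as in \eqref{eq:coeff}, the order of $g$ divides that of $h_0$. This proves the last assertion.
\end{proof}

\begin{cor}
If $\kappa(I)=1$, there are integers $\lambda_i$ such that $\tr(p_{I!}f)=\sum_i\lambda_i\tr(f_i)$ in every derivator, whatever the automorphism groups of $I$ may be.\qed
\end{cor}

\begin{exa}
By a theorem of Nico, recalled in \cite[\S2]{St}, the rational algebra of a finite regular monoid has finite global dimension. So $\kappa\neq0$ for all these monoids.

For instance, let $I$ be the category of the sets $\{1,\dots,r\}$ with $1\leq r\leq n$, and all maps. It is equivalent to the idempotent completion of the monoid of self-maps of an $n$-element set. Over $R=\Z[1/n!]$, the constant module is resolved by the modules $X\mapsto\bigwedge^r(RX)$; compare \cite{St}. The $r$th of these is the image of the antisymmetrizer on $P_r$. Hence
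\[
\tr(p_{I!}f)=\sum_{r=1}^n\frac{(-1)^{r-1}}{r!}\sum_{\sigma\in S_r}\mathrm{sgn}(\sigma)\tr(\sigma^*\circ f_r).
\]
The coefficient $\pm1/n!$ shows that $\kappa(I)$ is the product of the primes up to $n$.
\end{exa}

\section{The optimal primes for EI-categories}\label{sec:EI}

In an EI-category every split epimorphism is invertible. So \eqref{eq:coeff} reduces to
\[
\lambda_{(i,h)}=\frac{1-\Lambda(h)}{z(h)}.
\]
By uniqueness, these are the coefficients found in \cite{Ga}. It remains to determine $\kappa(I)$.

Fix a prime $\ell$ and put $\Bbbk=\F_\ell$. Call a presheaf of sets $X$ on a category $J$ \emph{acyclic} if $H_*(J;\Bbbk X)$ is one-dimensional. We need the following form of P.\,A.~Smith's theorem.

\begin{lem}\label{lem:smith}
Let $J$ be a finite category of type $\FP_\Bbbk$. Let a finite $\ell$-group $Q$ act on an acyclic presheaf of finite sets $X$. Then $X^Q$ is acyclic.
\end{lem}
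\begin{proof}
By induction through a central subgroup, we may assume that $Q$ has order $\ell$. Let $M_\bullet$ be a finite projective resolution of $\Bbbk$, and put $C(Y)=\Bbbk Y\otimes_{\Bbbk J}M_\bullet$.

The group $Q$ acts freely on $X(j)\setminus X^Q(j)$. So $C(X)/C(X^Q)$ is a bounded complex of projective $\Bbbk Q$-modules. Hence, for large $n$, the hyperhomology groups $H_n(Q;C(X^Q))$ and $H_n(Q;C(X))$ agree. The second has dimension one. Since $Q$ acts trivially on $C(X^Q)$, the first has dimension $\dim H_*(J;\Bbbk X^Q)$.
\end{proof}

For an element or subgroup $H$ of $G_i$, let $\Fix(H)\subset I(-,i)$ be the presheaf of arrows fixed by $H$. Its category of elements is the corresponding full subcategory of $I/i$.

\begin{thm}\label{thm:EI}
Let $I$ be a finite EI-category. Then $\kappa(I)$ divides $\Cha(I)$. A prime $\ell$ divides $\kappa(I)$ if and only if $\Fix(h)$ fails to be $\F_\ell$-acyclic for some automorphism $h$ of order $\ell$.
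\end{thm}
\begin{proof}
If $I$ is of type $\FP_\Bbbk$, apply Lemma~\ref{lem:smith} to the acyclic presheaf $I(-,i)$. It shows that $\Fix(h)$ is acyclic for every $h$ of order $\ell$.

Conversely, assume that all these presheaves are acyclic. We may take $I$ skeletal, and we argue by induction on the number of objects. Choose an object $i$ with no arrows to other objects, and let $J$ be the full subcategory on the remaining ones.

For $j\in J$ we have $J/j=I/j$. So $J$ satisfies the hypothesis, and is of type $\FP_\Bbbk$ by induction. If $V(i)=0$, the bar complexes of $V$ over $I$ and over $J$ coincide. Hence every $V$ vanishing at $i$ is bounded. By Lemma~\ref{lem:crit}, it remains to show that $(\Bbbk\Delta_i)_Q$ is bounded, where $Q=Q_i$.

Let $H\leq Q$ be nontrivial, and choose a central element $h\in H$ of order $\ell$. The presheaf $\Fix(h)$ is acyclic, is empty at $i$, and carries an action of $H$. By Lemma~\ref{lem:smith} for $J$, its fixed presheaf $\Fix(H)$ is acyclic.

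Let $Y$ be the union of the $\Fix(H)$ for $1\neq H\leq Q$, and put $V=\Bbbk I(-,i)/\Bbbk Y$. We claim that $V_Q$ is bounded. If $Q$ is trivial this is clear. Otherwise, the $\Fix(H)$ form a family closed under intersections, so $Y$ is acyclic by Mayer--Vietoris. Then the bar complex of $V$ is exact. It consists of free $\Bbbk Q$-modules and is bounded below, so its coinvariants are exact too. This proves the claim.

The surjection $V_Q\to(\Bbbk\Delta_i)_Q$ is bijective at $i$. So its kernel is bounded, and therefore so is its target. Thus $I$ is of type $\FP_\Bbbk$.

For $\ell\nmid\Cha(I)$ the hypothesis is vacuous. The theorem now follows from Proposition~\ref{pro:kappa}.
\end{proof}

\begin{exa}
Let $I$ have two objects $i$ and $j$, with $I(j,j)=\{1\}$, $I(i,i)=S_3$, $I(j,i)=\{1,2,3\}$ and $I(i,j)=\emptyset$. A transposition has one fixed point, and a $3$-cycle $c$ has none. So $\kappa(I)=3$, whereas $\Cha(I)=6$. The formula
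\[
\tr(p_{I!}f)=\tr(f_j)-\tfrac13\tr(f_i)+\tfrac13\tr(c^*\circ f_i)
\]
therefore holds as soon as $3$ is invertible, for example in $2$-local spectra.
\end{exa}

\section{The converse in a single derivator}\label{sec:fixed}

Let $\D_\Z$ be the derivator of chain complexes of abelian groups.

\begin{dfi}
A derivator $\D$ of type $\mathbf{Cat}$ is \emph{algebraic} if there is a morphism of derivators $\Phi:\D_\Z\to\D$ which commutes with all functors $u_!$ and satisfies $\Phi(\Z)\cong\one$.
\end{dfi}

The morphism $\Phi$ need not be monoidal. Derived categories of ringed spaces and of commutative dg rings are examples.

So is every $\D$ of type $\mathbf{Cat}$ with $\Q\subset R_\D$. Indeed, by the universal property of spectra \cite[Appendix~A]{CT}, there is a morphism from spectra to $\D$ which commutes with all $u_!$ and sends the sphere to $\one$. It sends the rational sphere to $\one$ as well. One precomposes it with the rationalized Eilenberg--Mac\,Lane functor.

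\begin{thm}\label{thm:fixed}
Let $I$ be a finite category. Let $\D$ be an algebraic derivator or the derivator of spectra. Then $p_{I!}$ takes all fiberwise dualizable objects to dualizable ones if and only if $\kappa(I)$ is invertible in $R_\D$. In that case \eqref{eq:formula} holds.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{pro:kappa}, only the ``only if'' part needs proof.

Consider spectra first. The functors in Lemma~\ref{lem:crit}(3) are reduced linearizations of diagrams of finite pointed sets. If the homotopy colimits of their suspension spectra are finite, these functors are bounded for every field. So $\kappa(I)=1$.

Now let $\D$ be algebraic, and suppose that $\kappa(I)$ is not invertible. If $\kappa(I)=0$, put $m=0$. Otherwise let $m$ be a prime factor of $\kappa(I)$ which is not invertible in $R_\D$. In both cases $U=\Phi(\Z/m)$ is nonzero and dualizable.

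By Lemma~\ref{lem:crit}, there is a diagram $V$ of finitely generated abelian groups such that $\Z/m$ is a summand of $H_n(I;V)$ for all $n$ in an infinite set $N$. For $m=0$ take a suitable $\Delta_i$; otherwise take an unbounded diagram of $\F_m$-vector spaces. The diagram $\Phi(V)$ is fiberwise dualizable, because $\Phi$ is exact. Every complex of abelian groups is quasi-isomorphic to the sum of its shifted homology groups. So
\[
W=\bigoplus_{n\in N}\Sigma^nU
\]
is a retract of $p_{I!}\Phi(V)\cong\Phi(p_{I!}V)$. It suffices to show that $W$ is not dualizable.

Put $Y=\bigoplus_{n\in\Z}\Sigma^nU$, and let $X$ be the internal hom $[U,Y]$. Then $X\neq0$, since $\Hom(U,Y)\neq0$. Also $[\Sigma^nU,Y]\cong X$ for every $n$.

Suppose that $W$ is dualizable. Then $[W,-]=\prod_{n\in N}[\Sigma^nU,-]$ preserves coproducts, as does each factor. Evaluating on a countable coproduct of copies of $Y$, we find that the canonical morphism $\bigoplus_{\mathbb N}\prod_NX\to\prod_N\bigoplus_{\mathbb N}X$ is invertible. By Lemma~\ref{lem:swindle} this forces $X=0$, a contradiction.
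\end{proof}

The next two examples show that some restriction on $\D$ is necessary.

\begin{exa}
Let $\D$ be the derivator of $K(1)$-local spectra at $\ell$, and let $I$ be the cyclic group $C_\ell$. Homotopy orbits preserve dualizability, as a consequence of Tate vanishing; see \cite{CCRY}. But no formula \eqref{eq:formula} exists. On the regular representation it would give $1=\ell\lambda_1$, and $\ell$ is not invertible.
\end{exa}

\begin{exa}
Conversely, a formula may hold although $\kappa(I)$ is not invertible. Let $\ell$ be odd. Let $E$ be a finite poset whose nerve is homotopy equivalent to the cone of an Adams self-map of a mod $\ell$ Moore space \cite{Ad}. It has the complex $K$-homology of a point, but is not $\F_\ell$-acyclic.

Form $I$ by adjoining an object $i$ with $I(i,i)=C_\ell$ and with one arrow from each object of $E$. Then $\kappa(I)=\ell$ by Theorem~\ref{thm:EI}. The object $p_{I!}A$ is the homotopy pushout of
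\[
p_{E!}(A|_E)\leftarrow(E_+\otimes A_i)_{hC_\ell}\to(A_i)_{hC_\ell}.
\]
In $KU$-modules the right-hand arrow is invertible. So there the formula for the poset $E$ computes $\tr(p_{I!}f)$, although $R_\D=\Z$.
\end{exa}

Finally, one might hope to drop the condition on $I$ by assuming that the particular object $p_{I!}A$ is dualizable. This fails over $\Q$, even when the coweighting equations have a unique solution.

\begin{exa}
Let $\Gamma=\Q[a,b]/(ab,a^2-b^3)$, which has dimension $5$. Let $N=\{1,a,b,b^2,b^3,0\}$, a multiplicative submonoid of $\Gamma$. Let $I$ have objects $i,j$ with
\[
I(i,i)=N,\quad I(j,j)=\{1\},\quad I(i,j)=\emptyset,\quad I(j,i)=\{1,b,b^2,0\},
\]
where $N$ acts on the last set by multiplication modulo $a$. The idempotent completion of $I$ has three objects and no nontrivial automorphisms. The matrix of the sizes of its hom-sets has determinant $5$.

For a finite-dimensional $\Gamma$-module $U$, let $A_U$ be the diagram with value $U$ at $i$ and $0$ at $j$. The kernel of $P_j\to\Q$ is $\Gamma/a$, placed at $i$. Since $\Q N\cong\Gamma\times\Q$, we obtain
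\[
H_n(I;A_U)=\Tor^\Gamma_{n-1}(U,\Gamma/a).
\]
The module $\Gamma/a$ has dimension $3$ and the periodic resolution
\[
\cdots\xrightarrow{b}\Gamma\xrightarrow{a}\Gamma\xrightarrow{b}\Gamma\xrightarrow{a}\Gamma.
\]
Take $U=\Gamma/(a-b)\cong\Q[x]/(x^2)$. Tensoring the resolution with $U$ leaves only $\Tor_0=\Q$.

Hence the homotopy colimits of $A_U^{\oplus5}$ and $A_\Gamma^{\oplus2}$ are both dualizable, with Euler characteristics $-5$ and $-6$. Yet the identities of the two diagrams have the same local traces: $10$ at $1_i$, and $0$ at every other endomorphism. So the trace of the homotopy colimit is not a function of the local traces, linear or otherwise.
\end{exa}

\appendix
\section{Infinite sums and products}\label{sec:app}

The following variant of the Eilenberg swindle was used in section~\ref{sec:fixed}.

\begin{lem}\label{lem:swindle}
Let $X$ be an object of an additive category with countable products and coproducts. If the canonical morphism
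\[
c:\bigoplus_{m\in\mathbb N}\prod_{n\in\mathbb N}X\to\prod_{n\in\mathbb N}\bigoplus_{m\in\mathbb N}X
\]
is invertible, then $X=0$.
\end{lem}
\begin{proof}
Write $\iota_m$ for the inclusions and $\mathrm{pr}_n$ for the projections, and put $E=\bigoplus_mX$. For $\varphi:E\to E$, let $\varphi^\sharp:X\to\prod_nE$ have components $\varphi\iota_n$. Define $d:\bigoplus_m\prod_nX\to X$ by $d\iota_m=\mathrm{pr}_m$. Then
\[
\tau(\varphi)=d\,c^{-1}\varphi^\sharp\in\mathrm{End}(X)
\]
is additive in $\varphi$.

Let $s$ and $\sigma$ be the shifts of coproducts and of products, given by $s\iota_m=\iota_{m+1}$ and $\mathrm{pr}_n\sigma=\mathrm{pr}_{n+1}$. We have $(\varphi s)^\sharp=\sigma\varphi^\sharp$ and $(s\varphi)^\sharp=(\prod s)\varphi^\sharp$. The morphism $c$ commutes with both shifts, and $d\circ\bigoplus\sigma=d\circ s$. Hence $\tau(\varphi s)=\tau(s\varphi)$.

Define $r:E\to E$ by $r\iota_0=0$ and $r\iota_{m+1}=\iota_m$. Then $e=rs-sr$ is the projection onto the zeroth summand, and $\tau(e)=0$. On the other hand, $e^\sharp=c\,\iota_0\,\delta$, where $\delta=(1,0,0,\dots):X\to\prod_nX$. So $\tau(e)=\mathrm{pr}_0\,\delta=1_X$. Therefore $1_X=0$.
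\end{proof}

\begin{thebibliography}{CCRY}
\bibitem[Ad]{Ad} J.\,F. Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966), 21--71.
\bibitem[Ba]{Ba} H. Bass, \emph{Euler characteristics and characters of discrete groups}, Invent. Math. 35 (1976), 155--196.
\bibitem[Br]{Br} K.\,S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.
\bibitem[CCRY]{CCRY} S. Carmeli, B. Cnossen, M. Ramzi and L. Yanovski, \emph{Characters and transfer maps via categorified traces}, arXiv:2210.17364.
\bibitem[CT]{CT} D.-C. Cisinski and G. Tabuada, \emph{Non-connective $K$-theory via universal invariants}, Compos. Math. 147 (2011), 1281--1320.
\bibitem[FLS]{FLS} T.\,M. Fiore, W. L\"uck and R. Sauer, \emph{Euler characteristics of categories and homotopy colimits}, arXiv:1007.3868.
\bibitem[Ga]{Ga} M. Gallauer Alves de Souza, \emph{Traces in monoidal derivators, and homotopy colimits}, Adv. Math. 261 (2014), 26--84; arXiv:1303.0153.
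\bibitem[GPS]{GPS} M. Groth, K. Ponto and M. Shulman, \emph{The additivity of traces in monoidal derivators}, J. K-Theory 14 (2014), 422--494.
\bibitem[Ke]{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.
\bibitem[KL]{KL} G.\,M. Kelly and M.\,L. Laplaza, \emph{Coherence for compact closed categories}, J. Pure Appl. Algebra 19 (1980), 193--213.
\bibitem[Le]{Le} T. Leinster, \emph{The Euler characteristic of a category}, Doc. Math. 13 (2008), 21--49.
\bibitem[May]{May} J.\,P. May, \emph{The additivity of traces in triangulated categories}, Adv. Math. 163 (2001), 34--73.
\bibitem[PS]{PS} K. Ponto and M. Shulman, \emph{The linearity of traces in monoidal categories and bicategories}, Theory Appl. Categ. 31 (2016); arXiv:1406.7854.
\bibitem[Ra]{Ra} M. Ramzi, \emph{Free rigid commutative algebras}, arXiv:2604.01854.
\bibitem[Se]{Se} J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics 42, Springer, 1977.
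\bibitem[St]{St} B. Steinberg, \emph{The global dimension of the full transformation monoid}, with an appendix by V. Mazorchuk and B. Steinberg, arXiv:1502.00959.
\end{thebibliography}
\end{document}
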